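# The plectic polylogarithm of a totally real field and Hecke L-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannai, Bekki, Hagihara, Ohshita, Yamada and Yamamoto attached a polylogarithm class to a totally real field and identified its de Rham realization with the de Rham Shintani class. Assuming a plectic Hodge theory for the underlying torus, they conjectured a formula for its values at torsion points. We construct this theory and sharpen their comparison to an identity in coherent cohomology. We then compute the values at torsion points. Up to a sign normalization, the conjectured formula holds on all totally noncritical characters. As stated, it fails for every field other than $\mathbb Q$, and we prove the corrected formula. Partial polylogarithms give the Hecke $L$-values of every other signature.

## 1. Introduction

### 1.1. Notation

We follow [B]. Let $F$ be a totally real field of degree $g$ and discriminant $d_F$. Let $I$ be its set of real embeddings, with a fixed order, and let $\Delta=\mathcal O_{F+}^\times$. For a fractional ideal $\mathfrak a$ put
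$$T=T^{\mathfrak a}=\operatorname{Hom}(\mathfrak a,\mathbb C^\times)=\mathbb C^I/i\Lambda,\qquad U=T\setminus\{1\}.$$
In the coordinates $z=x+iy$ the characters of $T$ are $t^\alpha=e^{\alpha\cdot z}$, $\alpha\in\mathfrak a$. The lattice $\Lambda\subset\mathbb R^I$ has covolume $(2\pi)^g/(d_F^{1/2}\mathrm N\mathfrak a)$.

The logarithm sheaf $\mathrm{Log}^N$ is the trivial bundle with fibre $R_N=\mathbb C[u_\tau:\tau\in I]/(u)^{N+1}$, connection $d+\sum u_\tau dz_\tau$, and real horizontal sections $e^{-z\cdot u}\mathbb R[iu]$. Cohomology with coefficients in $\mathrm{Log}$ means the inverse limit over $N$.

Each $a\in F^\times$ gives an isomorphism $\langle a\rangle:T^{a\mathfrak a}\to T^{\mathfrak a}$, acting on sections by $\omega(z,u)\mapsto\omega(az,u/a)$. The quotient of $\coprod U^{\mathfrak a}$ by $F_+^\times$ used in [B] is the disjoint union of the $U^{\mathfrak a}/\Delta$ over the narrow ideal classes, so we treat one ideal at a time. Put
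$$\mathbf u=(\mathrm N\mathfrak a)^{-1}\prod_\tau u_\tau .$$
The factor $(\mathrm N\mathfrak a)^{-1}$, suppressed in [B], makes $\mathbf u$ invariant under $F_+^\times$.

For a torsion point $\xi\ne1$ with stabilizer $\Delta_\xi$, the Lerch zeta function
$$\mathcal L(\xi,s)=\sum_{\alpha\in\Delta_\xi\backslash\mathfrak a_+}\xi(\alpha)\,\mathrm N(\alpha\mathfrak a^{-1})^{-s}$$
is entire [B, Def. 5.5]. For $J\subset I$ let $\mathcal H_J$ be the category of real mixed plectic Hodge structures indexed by $J$. Write $n_J=(n,\dots,n)\in\mathbb Z^J$.

In the statements below, $\pm$ denotes a sign depending only on $g$, $J$ and orientation conventions. It does not depend on $\mathfrak a$, $\xi$ or $n$.

### 1.2. Previous results

The Shintani generating class $\mathcal G\in H^{g-1}(U/\Delta,\mathcal O)$ of Bannai, Hagihara, Yamada and Yamamoto [BHYY] satisfies
$$(\partial^k\mathcal G)(\xi)=\mathcal L(\xi,-k)\quad(k\ge0),\qquad \partial=(\mathrm N\mathfrak a)^{-1}\prod_\tau\partial/\partial z_\tau .\tag{1}$$
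Let $\omega_{\mathfrak a}=d_F^{1/2}\mathrm N\mathfrak a\bigwedge_\tau dz_\tau$. The map $f\mapsto f\mathbf u\,\omega_{\mathfrak a}$ sends $\mathcal G$ to the de Rham Shintani class $\mathcal S$.

The main theorem of [B] says that the polylogarithm $\mathrm{pol}\in H^{2g-1}_{\mathcal D}(U/\Delta,\mathrm{Log})$ has de Rham realization $(-1)^g\mathcal S$. The class $\mathcal S$ depends only on the polar part of $\mathcal G$ at $1$ [B, Prop. 5.9], so this identity does not retain the values (1).

To reach $L$-values, [B] assumes a plectic Deligne–Beilinson cohomology $H_{\mathcal D^I}$ with specialization maps (Hypotheses 6.6 and 6.13). Conjecture 6.15 of [B] (= Conjecture 1.3) predicts that the $n$-th component of $\mathrm{pol}$ at $\xi$ is $d_F^{1/2}\mathcal L^\infty(\xi,n)$, where
$$\mathcal L^\infty(\xi,n)=\tfrac12\bigl(\mathcal L(\xi,n)+(-1)^{(n-1)g}\overline{\mathcal L(\xi,n)}\bigr).$$
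For $F=\mathbb Q$ this is the theorem of Beilinson and Deligne. To my knowledge, the hypotheses and the conjecture were open for every $g\ge2$. The closest results are the following.

* Beilinson, Kings and Levin [BKL] obtained the critical values from the topological polylogarithm. De Mello Bezerra [MB] identified its specializations with Shintani classes.
* Nekovář and Scholl [NS1, NS2] introduced plectic Hodge structures, constructed them for Hilbert modular varieties, and announced a plectic Deligne cohomology and polylogarithm.
* Nekovář and Scholl, and Ai [A], integrated plectic Green functions over unit tori. On real tori this gives values $L(\psi,1)$ of any signature, by Hecke's formula.

### 1.3. New results

**Theorem A.** *Hypotheses 6.6 and 6.13 of [B] hold. More precisely, $R\Gamma(U/\Delta,\mathrm{Log}^N)$ and its restriction maps to orbits of torsion points lift to $D^b(\mathcal H_I)$. For $N>0$ divisible by $g$,*
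$$H^m(U/\Delta,\mathrm{Log}^N)\cong\begin{cases}\mathbb R((N/g)_I)^{\oplus\binom{g-1}{m}}&0\le m<g,\\ \mathbb R(-1_I)^{\oplus\binom{g-1}{m-g}}&g\le m<2g-1,\\ \mathbb R(-1_I)\oplus\bigoplus_{n=0}^{N/g}\mathbb R((n-1)_I)&m=2g-1.\end{cases}$$
*Define $H_{\mathcal D^I}$ by applying $R\operatorname{Hom}_{\mathcal H_I}(\mathbb R(0),-)$. Then $H^{2g-1}_{\mathcal D^I}(U/\Delta,\mathrm{Log})$ is spanned by a class $\mathrm{pol}_I$ lifting $\pm\mathrm{pol}$.*

For $N\ge g$, let $\mathcal F^\bullet\subset\mathrm{Log}^N\otimes\Omega^\bullet$ be the intersection of the zeroth steps of the partial Hodge filtrations. It is spanned over the holomorphic functions by the $u^{\mathbf k}dz_L$, $L\subset I$, with $k_\tau\le1$ for $\tau\in L$ and $k_\tau=0$ otherwise. The map $f\mapsto f\mathbf u\,\omega_{\mathfrak a}$ lands in $\mathcal F^g$. Hence $\mathcal S$ has a lift $\mathcal S^F\in\mathbb H^{2g-1}(U/\Delta,\mathcal F^\bullet)$.

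**Theorem B.** *The Hodge component $\mathrm{pol}^F$ of $\mathrm{pol}_I$ equals $\pm\mathcal S^F$. Equivalently, under a canonical quasi-isomorphism $\nu:\mathcal F^\bullet\to\mathcal O[-g]$,*
$$\nu(\mathrm{pol}^F)=\pm\,\partial\mathcal G\quad\text{in the analytic cohomology }H^{g-1}(U/\Delta,\mathcal O).$$

Forgetting the filtrations recovers the main theorem of [B], up to the sign convention. By (1), Theorem B also recovers every $\mathcal L(\xi,-k)$, $k\ge1$, from the polylogarithm.

For the positive integers we construct one class for each $J\subset I$. Put $r=|J|$ and
$$T_J=\{z\in T: x_\tau=0\text{ for }\tau\notin J\},\qquad U_J=T_J\setminus\{1\}.$$
In §3 we define $\mathrm{pol}_J\in H^{g+r-1}_{\mathcal D^J}(U_J/\Delta,\mathrm{Log})$ by a residue condition. Its restriction to $\xi$ has components
$$\mathrm{sp}_{J,n}(\xi)\in H^{g-1}\bigl(\Delta_\xi,\operatorname{Ext}^r_{\mathcal H_J}(\mathbb R(0),\mathbb R(n_J))\bigr)\cong i^{gn-r}\mathbb R\qquad(n\ge1).$$
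Let $\operatorname{sgn}_J(a)=\prod_{\tau\in J}\operatorname{sgn}a^\tau$, and define
$$\mathcal L_J(\xi,n)=2^{-g}\sum_{a\in F^\times/F_+^\times}\operatorname{sgn}_J(a)\operatorname{sgn}_I(a)^n\,\mathcal L(\langle a\rangle\xi,n).$$

**Theorem C.** *For every $J\subset I$, every $n\ge1$ and every torsion point $\xi\neq1$,*
$$\mathrm{sp}_{J,n}(\xi)=\pm(-1)^{gn}\,2^{g-r}\,d_F^{1/2}\,\mathcal L_J(\xi,n).$$

The factor $(-1)^{gn}$ occurs already for $F=\mathbb Q$. It disappears if one uses $-u_\tau$ as generators of the Tate twists. The case $J=\emptyset$ is a form of the computation in [BKL]. The case $J=I$ is the corrected conjecture.

Let $\psi$ be a character of $\mathrm{Cl}^+_F(\mathfrak f)$ with $\mathfrak f\ne\mathcal O_F$, and let $\eta\in T^{\mathfrak a}$ be a primitive $\mathfrak f$-torsion point. For an integral ideal $\mathfrak b$ prime to $\mathfrak f$, write $\eta^{\mathfrak b}=\eta|_{\mathfrak b\mathfrak a}$. For an $F_+^\times$-invariant function $\phi$ on torsion points put
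$$\phi[\psi]=\sum_{\mathfrak b\in\mathrm{Cl}^+_F(\mathfrak f)}\psi(\mathfrak b)^{-1}\phi(\eta^{\mathfrak b}).$$
Define $J=J(\psi,n)$ by $\psi((\beta))=\operatorname{sgn}_J(\beta)\operatorname{sgn}_I(\beta)^n$ for $\beta\equiv1\bmod\mathfrak f$. Then $\psi$ is totally noncritical for $n$, in the sense of [B], exactly when $J=I$.

**Corollary D.** *Let $n\ge1$.*

1. *If $\psi$ is totally noncritical, then $\mathrm{sp}_{I,n}[\psi]=\pm(-1)^{gn}d_F^{1/2}\mathcal L^\infty(\cdot,n)[\psi]$.*
2. *If $\psi$ is primitive of any signature, $J=J(\psi,n)$, and $\gamma(\psi,\eta)$ is the Gauss sum of [B, Def. 6.17], then*
$$L(\psi,n)=\pm(-1)^{gn}\,\frac{2^{r-g}\,\gamma(\psi,\eta)}{d_F^{1/2}\,\mathrm N\mathfrak f}\;\mathrm{sp}_{J,n}[\psi].$$
3. *If $g\ge2$, then $\mathcal L^\infty(\cdot,n)$ is not a constant multiple of $\mathrm{sp}_{I,n}$ on the nontrivial torsion points of $\coprod T^{\mathfrak a}$. Thus Conjecture 6.15 of [B] fails as stated. It fails in any theory satisfying the hypotheses of [B] whose spectral sequences and specialization maps are functorial for the isomorphisms $\langle a\rangle$, $a\in F^\times$.*

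In part 2, the extension degree $r$ is the order of vanishing of $L(\psi,s)$ at $1-n$. Part 1 is the portion of the conjecture needed for the approach to Beilinson's conjecture in [B, §6.4]. That approach also needs a motivic lift, which we do not construct.

Section 2 adapts Beilinson's absolute Hodge cohomology [Be]. The device of scaling and periodizing a Thom form in §4 comes from the theory of Eisenstein classes; see [BCG]. The unfolding is Hecke's.

## 2. Plectic Hodge complexes

We have $\mathcal H_J=\operatorname{Rep}_{\mathbb R}(\mathsf G^J)$, where $\mathsf G$ is the Tannakian group of real mixed Hodge structures. By [NS2, BHK], an object is a finite-dimensional real vector space with a mixed Hodge structure $(W^\tau,F_\tau)$ for each $\tau\in J$. Every step of $W^\tau,F_\tau,\bar F_\tau$ is required to be a complex mixed Hodge substructure for every other index.

Let $P$ be the set of symbols $W_w$, $W_wF^p$, $W_w\bar F^p$, with $w,p\in\mathbb Z$. Order it by the inclusions that hold whenever $W$ is increasing and $F,\bar F$ are decreasing. It has an involution exchanging $F$ and $\bar F$.

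Let $\mathcal M_J$ be the abelian category of functors $K$ from $P^J$ to complex vector spaces, equipped with a natural antilinear involution $K(\pi)\to K(\bar\pi)$. The *underlying space* of $K$ is $\varinjlim K(\pi)$. A space with a conjugation and filtrations $W^\tau,F_\tau$ defines such a functor by taking intersections.

This gives a fully faithful functor $\mathcal H_J\to\mathcal M_J$. It is exact: the functors $W_w$, $W_w\cap F^p$ and $W_w\cap\bar F^p$ are exact on complex mixed Hodge structures, and we apply them one index at a time.

Suppose first that $r=1$. Let $h_\pi$ be the diagram equal to $\mathbb C$ at all $\pi'\ge\pi$ and to zero elsewhere. There is a projective resolution
$$0\to h_{W_0}\xrightarrow{(1,-1)}h_{W_0F^0}\oplus h_{W_0\bar F^0}\to\mathbb R(0)\to0,$$
where the involution exchanges the middle summands. Thus, for a complex $K$, $R\operatorname{Hom}(\mathbb R(0),K)$ is computed by
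$$\mathcal D^m(K)=\{(b,c)\in K^m(W_0F^0)\oplus K^{m-1}(W_0):\bar c=-c\},$$
$$D(b,c)=(db,\ b-\bar b-dc).$$

For general $J$ we use the external tensor product of these resolutions. Then $\mathcal D(K)$ is the real part of the total complex of the $K(\pi)$ with $\pi\in\{W_0F^0,W_0\bar F^0,W_0\}^J$, each entry $W_0$ raising the degree by one. There are external products $\mathcal D(K)\otimes\mathcal D(K')\to\mathcal D(K\boxtimes K')$. For $J=\emptyset$, $\mathcal D(K)$ is the real part of $K$.

**Lemma 2.1.** *The functor $D^b(\mathcal H_J)\to D^b(\mathcal M_J)$ is an equivalence between the triangulated subcategories generated by the Tate objects.*

*Proof.* By dévissage and twisting, it suffices to compare the groups $\operatorname{Ext}^*(\mathbb R(0),\mathbb R(\mathbf n))$. For $r=1$ we read off
$$\mathcal D(\mathbb R(n))\simeq\begin{cases}0&n<0,\\ \mathbb R&n=0,\\ i\mathbb R(n)[-1]&n>0.\end{cases}\tag{2}$$
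These are the dimensions of the extension groups of mixed Hodge structures. A fully faithful exact functor is injective on $\operatorname{Ext}^1$, so the comparison is bijective.

In general, both sides are tensor products of the one-variable groups under external product. For $\mathcal M_J$ this follows from the resolution. For $\mathcal H_J$ it is the Künneth formula for $\mathsf G^J$. ∎

We call a complex in this subcategory a *Tate complex*. It determines an object of $D^b(\mathcal H_J)$, and there is a spectral sequence
$$\operatorname{Ext}^p_{\mathcal H_J}(\mathbb R(0),H^qK)\Rightarrow H^{p+q}\mathcal D(K).\tag{3}$$

We also fix a normalization. In an extension of $\mathbb R(0)$ by $\mathbb R(n)$, let $e\in F^0$ lift $1$. The class in (2) is $e-\bar e$, up to the sign convention for connecting maps. The customary identification $\mathbb C/\mathbb R(n)\cong\mathbb R(n-1)$ gives $(e-\bar e)/2$. We therefore divide by $2^r$ when identifying $\operatorname{Ext}^r$ with a line in $\mathbb C$.

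## 3. The plectic complex of the torus

### 3.1. Tempered currents

Fix $J$ and put $\ell=g+r=\dim_{\mathbb R}T_J$. Orient $T_J$ by the ordered product of the $dx_\tau\wedge dy_\tau$ for $\tau\in J$ and the $dy_\tau$ for $\tau\notin J$.

Change the frame of $\mathrm{Log}^N$ by multiplying sections by $e^{x\cdot u}$. The connection and the conjugation become
$$\nabla=d+i\sum_\tau u_\tau\,dy_\tau,\qquad\bar u_\tau=-u_\tau .$$

Let $S$ be a finite set of torsion points. Let $\mathcal E_S$ be the space of distributions on $T_J$ that are smooth outside $S$ and tempered on the universal cover. Let $A_S=A_{S,N}$ be the complex, under $\nabla$, spanned by the *monomials* $fu^{\mathbf k}\theta$. Here $f\in\mathcal E_S$, $|\mathbf k|\le N$, and $\theta$ is a wedge product of some of the forms $dz_\tau,d\bar z_\tau$ ($\tau\in J$) and $dy_\tau$ ($\tau\notin J$).

For $\tau\in J$, call a monomial *$\tau$-basic* if $f$ is independent of $x_\tau,y_\tau$ and $\theta$ contains neither $dz_\tau$ nor $d\bar z_\tau$. Define filtrations as follows.

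* $F^p_\tau$ is $e^{x_\tau u_\tau}$ times the span of the monomials with $\deg_{dz_\tau}\theta-k_\tau\ge p$.
* $\bar F^p_\tau$ is its conjugate, which involves $e^{-x_\tau u_\tau}$ and $d\bar z_\tau$.
* $W^\tau_w$ is spanned by all monomials with $2-2k_\tau\le w$ and the $\tau$-basic monomials with $-2k_\tau\le w$.

These are subcomplexes. For $F_\tau$, conjugating $\nabla$ by $e^{x_\tau u_\tau}$ replaces $iu_\tau dy_\tau$ by $u_\tau dz_\tau$. For $W^\tau$, the term $iu_\tau dy_\tau$ raises $k_\tau$, and the other terms of $\nabla$ preserve $\tau$-basic forms.

So $A_S$ is a complex in $\mathcal M_J$. The construction is strictly functorial for the maps $\langle a\rangle$ and for translations by torsion points.

**Lemma 3.1.** *$A_S$ is a Tate complex, independent of $S$ up to quasi-isomorphism. Its underlying complex computes $H^*(T_J,\mathrm{Log}^N)$. For $N=0$, the class of $dy_L$ spans the Tate object with twist $-1$ at each $\tau\in L\cap J$ and twist $0$ elsewhere.*

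*Proof.* For $\pi\in P^J$ put $e_\pi=\prod_\tau e^{\epsilon_\tau x_\tau u_\tau}$, where $\epsilon_\tau$ is $1$, $-1$ or $0$ according as $\pi_\tau$ involves $F$, $\bar F$ or neither. Multiplication by $x_\tau u_\tau$ preserves every $W^\sigma$, and preserves $F_\sigma,\bar F_\sigma$ for $\sigma\ne\tau$. Hence $e_\pi^{-1}A_S(\pi)$ is spanned by monomials. It follows that
$$0\to\bigoplus_{|\mathbf k|=N}A_{S,0}(\mathbf k|_J)\to A_{S,N}\to A_{S,N-1}\to0$$
is exact in $\mathcal M_J$, where the terms on the left are Tate twists. So we may assume $N=0$.

Let $Q\subset A_S$ be the subcomplex with coefficients in $\mathbb C[x]$. It is an external tensor product over $I$. For $\tau\notin J$ the factor is $\mathbb C\oplus\mathbb C\,dy$.

For $\tau\in J$ the factor is $\mathbb C[x]\otimes\bigwedge(dz,d\bar z)$, with cohomology spanned by $1$ and $dy$. Its subcomplex $F^1$ has cohomology $\mathbb C\,dz$. Also $W_{-1}=0$, $W_0=W_1=\mathbb C$, and $W_2$ is everything. Its cohomology objects are therefore $\mathbb R(0)$ and $\mathbb R(-1)$, in degrees $0$ and $1$.

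All the assertions now follow once $(A_S/Q)(\pi)$ is shown to be acyclic for each $\pi$. Suppose $A_S(\pi)\ne0$. Let $J_0\subset J$ be the set of indices at which $\pi$ has weight $0$ or $1$. Let $M$ be the space of $f\in\mathcal E_S$ independent of $x_\tau,y_\tau$ for all $\tau\in J_0$, modulo polynomials in $x$.

Up to a shift, $(A_S/Q)(\pi)$ is the Koszul complex on $M$ of the following commuting operators: $\partial_{y_\tau}$ for $\tau\notin J$, and one or both of $\partial_{z_\tau},\partial_{\bar z_\tau}$ for each $\tau\in J\setminus J_0$. On $M$ the Euclidean Laplacian $\Box$ lies in the ideal generated by these operators, so it is null-homotopic. It suffices to show that $\Box$ is bijective on $M$.

Split a tempered distribution into its average over $y$ and the remainder. The Fourier transform of the remainder is supported away from the origin, so $\Box$ is invertible on that part.

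The average lies in $\mathcal S'(\mathbb R^{J\setminus J_0})$. Modulo polynomials, this space is dual to the space of Schwartz functions whose Fourier transforms vanish to infinite order at $0$. On the latter, $\Box$ is a topological automorphism.

Finally, by elliptic regularity, $f$ is smooth outside $S$ if and only if $\Box f$ is. Thus $\Box$ is bijective on $M$. ∎

### 3.2. Punctures, points and units

Let $\delta_s$ be the Dirac current of degree $\ell$ at $s\in S$. Since $x_\tau\delta_s=0$, the subcomplex $B_S=\bigoplus_sR_N\delta_s$, with the induced filtrations, is
$$B_S=\bigoplus_{s\in S}\ \bigoplus_{|\mathbf k|\le N}\mathbb R(\mathbf k|_J-1_J)[-\ell].$$
Define the Tate complexes
$$K(T_J)=A_S,\qquad K(T_J\setminus S)=A_S/B_S .$$
The inclusion $B_S\to A_S$ is the Gysin map. By the Gysin sequence, restriction from $A_S/B_S$ to the smooth de Rham complex of $T_J\setminus S$ is a quasi-isomorphism of underlying complexes.

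For a finite set $Z$ of torsion points, put
$$K(Z)=\bigoplus_{\xi\in Z}R_N=\bigoplus_{\xi\in Z}\ \bigoplus_{|\mathbf k|\le N}\mathbb R(\mathbf k|_J).$$
These are the filtrations of §3.1 at $x=0$. For $J=I$ the decomposition refines the splitting of [B, Prop. 3.7]. If $Z\cap S=\emptyset$, evaluation of $0$-forms is a morphism $K(T_J\setminus S)\to K(Z)$.

Let $Y=\mathbb R_{>0}^I$ and $X=\{v\in Y:\prod v_\tau=1\}$, and fix an orientation of $X$. For $\Gamma\subset\Delta$ of finite index, $X/\Gamma$ is a compact torus. The smooth singular chains $C_\bullet(X)$ form a free $\mathbb Z[\Gamma]$-resolution of $\mathbb Z$.

If $V$ is one of the spaces above, and $\Gamma$ preserves the finite sets involved, set
$$K(V/\Gamma)=\operatorname{Hom}_\Gamma(C_\bullet(X),K(V)),$$
$$H^m_{\mathcal D^J}(V/\Gamma,\mathrm{Log}^N)=H^m\mathcal D(K(V/\Gamma)).$$
The resolution $C_\bullet(X)$ is homotopy equivalent to the finite Koszul resolution. So $K(V/\Gamma)$ is a Tate complex, and it lifts $R\Gamma(V/\Gamma,\mathrm{Log}^N)$.

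### 3.3. The polylogarithms

We use these topological facts from [B, Prop. 4.1, Rem. 4.2, Lemma 4.3, Prop. 4.7].

**(a)** The map $H^q(T,\mathrm{Log}^N)\to H^q(T,\mathrm{Log}^{N-1})$ is zero for $q\ne g$ and bijective for $q=g$. The group $\Delta$ acts trivially on $H^g$.

**(b)** $H^0(T,\mathrm{Log}^N)$ is the degree $N$ part of $R_N$. If $g\mid N$, then $H^*(\Delta,H^q(T,\mathrm{Log}^N))=0$ for $0<q<g$.

**(c)** If $\Delta$ acts diagonalizably on $M$, then $H^p(\Delta,M)=(M^\Delta)^{\oplus\binom{g-1}{p}}$.

They apply equally to the deformation retract $T_J$ of $T$.

**Proposition 3.2.** *The connecting map*
$$\operatorname{res}:H^{\ell-1}_{\mathcal D^J}((T_J\setminus S)/\Gamma,\mathrm{Log})\to\varprojlim_N\operatorname{Hom}(\mathbb R(0),B_S^\ell)^\Gamma$$
*is injective, and bijective if $J\neq\emptyset$. Its image contains every $\Gamma$-invariant real combination of the $(2\pi i)^g\mathbf u\,\delta_s$.*

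*Proof.* At finite level all groups are finite-dimensional, so inverse limits are exact. By (a) and Lemma 3.1, the cohomology of $K(T_J)$ is, as a pro-object, $\mathbb R(-1_J)$ in degree $g$. Therefore
$$H^m_{\mathcal D^J}(T_J/\Gamma,\mathrm{Log})=H^{m-g}\bigl(\Gamma,\mathcal D(\mathbb R(-1_J))\bigr).$$
If $J\ne\emptyset$, this vanishes for all $m$ by (2). If $J=\emptyset$, it vanishes for $m=\ell-1$. For $m=\ell$ it is then detected at level $N=0$, where $\mathbf u=0$. The long exact sequence gives the result. ∎

**Definition.** The class $\mathrm{pol}_J\in H^{\ell-1}_{\mathcal D^J}(U_J/\Delta,\mathrm{Log})$ is the unique class with residue $(2\pi i)^g\mathbf u\,\delta_1$.

Let $\xi\neq1$ be a torsion point and let $\Gamma\subset\Delta_\xi$ have finite index. Restrict $\mathrm{pol}_J$ to $\xi/\Gamma$ and project to the line spanned by $\mathbf u^n$. This line is a copy of $\mathbb R(n_J)$ with trivial $\Gamma$-action. By (2), we obtain a class in $H^{g-1}(\Gamma,i^{gn-r}\mathbb R\,\mathbf u^n)$. We define $\mathrm{sp}_{J,n}(\xi)$ by writing its value on the fundamental class of $X/\Gamma$ as
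$$2^r\,[\Delta_\xi:\Gamma]\;\mathrm{sp}_{J,n}(\xi)\,\mathbf u^n.\tag{4}$$
This number is independent of $\Gamma$. For $J=I$ it is the $n$-th coordinate in [B, Lemma 6.14].

We will also use the trace along the squaring map $[2]:T_J\to T_J$:
$$\operatorname{tr}\omega=[2]_*\bigl(\omega(z,2u)\bigr).$$
Since $[2]^*x=2x$ and $[2]^*dy=2\,dy$, it is a $\Delta$-equivariant endomorphism of $A_{\{1\}}$ that respects all the filtrations. It sends $\mathbf u\delta_1$ to $2^g\mathbf u\delta_1$. By Proposition 3.2,
$$\operatorname{tr}\mathrm{pol}_J=2^g\,\mathrm{pol}_J.\tag{5}$$

### 3.4. Proof of Theorem A

Take $J=I$. The lifts, the plectic fibres and the specialization maps were constructed in §3.2. Lemma 3.1 gives the required structure on $H^1(T,\mathbb R)$, and (3) is the required spectral sequence.

Let $N>0$ be divisible by $g$. By (a)–(c), the Hochschild–Serre spectral sequence of $T/\Delta$ has only two nonzero rows:
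$$E_2^{p,0}=\mathbb R((N/g)_I)^{\oplus\binom{g-1}p},\qquad E_2^{p,g}=\mathbb R(-1_I)^{\oplus\binom{g-1}p}.$$
Since $p\le g-1$, there are no differentials and no extensions. The Gysin sequence gives the stated formula for $m<2g-1$, together with an exact sequence
$$0\to\mathbb R(-1_I)\to H^{2g-1}(U/\Delta,\mathrm{Log}^N)\to\bigoplus_{n=0}^{N/g}\mathbb R((n-1)_I)\to0 .$$
Comparing with the same sequence for $N=0$ gives
$$H^{2g-1}(U/\Delta,\mathrm{Log}^N)\cong H^{2g-1}(U/\Delta,\mathrm{Log}^0)\oplus\bigoplus_{n=1}^{N/g}\mathbb R((n-1)_I).$$
The first summand is an extension of $\mathbb R(-1_I)$ by itself, and hence splits. This proves the formula for $m=2g-1$.

By Proposition 3.2, $\mathrm{pol}_I$ spans $H^{2g-1}_{\mathcal D^I}(U/\Delta,\mathrm{Log})$. Its Betti class has residue $\pm\mathbf u$ in the normalization of [B]. It vanishes at level $N=0$ for weight reasons. These two properties characterize $\pm\mathrm{pol}$ [B, Prop. 5.9, Thm. 5.10]. ∎

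## 4. Proof of Theorem C

### 4.1. One variable

For each $\tau$ we use the formulas of §3.1 on $\mathbb C$ if $\tau\in J$, and on $\mathbb R$ if $\tau\notin J$. All currents below have coefficients in $u\mathbb C[[u]]$, so they lie in $W_0$. Estimates refer to each coefficient in $u$ separately.

If $\tau\in J$, put $G=(b,c)$, where
$$b=u\,e^{xu}\frac{dz}z,\qquad c=u\,e^{-iyu}\Bigl(\log|z|^2+\sum_{k\ge1}\frac{z^k+(-\bar z)^k}{k\cdot k!}u^k\Bigr).$$
Then $b\in F^0$, $\nabla b=2\pi iu\,\delta$ and $\bar c=-c$. Moreover,
$$d(e^{iyu}c)=u\Bigl(e^{zu}\frac{dz}z+e^{-\bar zu}\frac{d\bar z}{\bar z}\Bigr)=e^{iyu}(b-\bar b).$$
Thus $DG=\boldsymbol\delta$, where $\boldsymbol\delta=(2\pi iu\,\delta,0)$.

If $\tau\notin J$, put $G=c=\pi iu\operatorname{sgn}(y)e^{-iyu}$. Then $DG=\boldsymbol\delta$, where $\boldsymbol\delta=2\pi iu\,\delta$.

Write $c|_{x=0}=\sum_{n\ge1}c_n(y)u^n$. Applying $\partial_y+iu$ to this function gives $2u\,\mathrm{p.v.}(1/y)$ in the first case and $2\pi iu\,\delta(y)$ in the second. Use the Fourier transform $\hat f(\alpha)=\int f(y)e^{-i\alpha y}dy$, under which $\mathrm{p.v.}(1/y)$ becomes $-\pi i\operatorname{sgn}\alpha$. Dividing by $i(\alpha+u)$ and expanding in $u$, we obtain, for $\alpha\ne0$,
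$$\hat c_n(\alpha)=2\pi(-1)^{n-1}\alpha^{-n}\cdot\begin{cases}-\operatorname{sgn}\alpha&\tau\in J,\\1&\tau\notin J.\end{cases}\tag{6}$$

For $v>0$ define $m_v\omega=v\cdot\omega(vz,u/v)$, with pullback of forms understood. These maps form a group of automorphisms of $\mathcal D$ fixing $\boldsymbol\delta$. We have
$$m_vG=G+E\log v,$$
where $E=(0,2ue^{-iyu})$ if $\tau\in J$, and $E=0$ otherwise.

Choose a real smooth compactly supported function $\chi$, equal to $1$ near $0$. Put
$$H_v=m_v(\chi G),\qquad p_v=\boldsymbol\delta-DH_v,\qquad q_v=-v\,\partial_vH_v .$$
Then $p_v=m_vp_1$ and $q_v=m_vq_1$. Both are smooth and compactly supported, since near the origin $p_v=0$ and $q_v=-E$. The form
$$\varphi_\tau=p_v+\frac{dv}v\,q_v=\boldsymbol\delta-(D+d_v)H_v$$
is closed for the total differential.

As $v\to\infty$, we have
$$\|p_v\|_{L^1}=O(1),\qquad\|H_v\|_{L^1}+\|q_v\|_{L^1}=O(v^{-1}),\qquad p_v\to\boldsymbol\delta .\tag{7}$$
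Indeed, on $\mathbb R^m$ the map $m_v$ multiplies the $L^1$ norm of the $u^k$-coefficient of a $j$-form by $v^{1-k+j-m}$. Here $k\ge1$, and $H_v,q_v$ have no component of top degree. The convergence of $p_v$, as a current, follows from $H_v\to0$.

### 4.2. An explicit cocycle

Let $\xi\ne\xi'$ be nontrivial torsion points of $T$. Put $\zeta=\xi/\xi'$ and $S=\{1,\zeta\}$, so that $\xi\notin S$. Choose $\Gamma$ fixing $\xi$ and $\xi'$, and a lift $iy_\zeta$ of $\zeta$. Define
$$\Phi=(\mathrm N\mathfrak a)^{-1}\mathop{\boxtimes}_{\tau\in I}\varphi_\tau,\qquad\Theta=\sum_{\lambda\in\Lambda}\bigl(\Phi(z+i\lambda)-\Phi(z-iy_\zeta+i\lambda)\bigr).$$
The sum is locally finite. We regard $\Theta=\sum_j\Theta_j$ as a closed form on $Y$, where $\Theta_j$ is a $j$-form with values in $\mathcal D^{\ell-j}(A_S)$. Each $\epsilon\in\Gamma$ has norm one and fixes $\zeta$, so $\epsilon\cdot\Theta_v=\Theta_{\epsilon v}$.

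Write $v=\rho v'$ with $\rho>0$ and $v'\in X$. For a smooth $j$-simplex $\sigma$ in $X$, set
$$\Pi(\sigma)=\int_{(0,\infty)\times\sigma}\Theta_{j+1}.$$

**Lemma 4.1.** *These integrals converge in $\mathcal D(A_S)$. The cochain $\Pi$ represents the difference between $\mathrm{pol}_J$ and its translate by $\zeta$, in $H^{\ell-1}_{\mathcal D^J}((T_J\setminus S)/\Gamma,\mathrm{Log})$.*

*Proof.* Each coefficient of $\Phi$ is a Laurent monomial in $v$ times $f(vx,vy)$, with $f$ smooth and compactly supported. Apply Poisson summation in $y$. The term $\alpha=0$ cancels in $\Theta$.

For $\rho\le1$, the term indexed by $0\neq\alpha\in\mathfrak a$ is $O((\rho/|\alpha|)^M)$ for every $M$. This holds with all derivatives, uniformly in $z$ and for $v'$ in a compact set. So the integral over $\rho\le1$ is smooth and bounded, and there is no boundary term at $\rho=0$.

For $j>0$, every term of $\Theta_j$ contains a factor $q$. By (7), it is $O(\rho^{-1})$ in $L^1$ as $\rho\to\infty$. Its support shrinks to $S$. Hence the integral over $\rho\ge1$ is a compactly supported $L^1$ current, smooth outside $S$. The integrals remain divisible by $\mathbf u$ and satisfy the linear conditions defining $F_\tau^0$ and $\bar F_\tau^0$. Thus $\Pi$ is a $\Gamma$-equivariant cochain with values in $\mathcal D(A_S)$.

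Stokes' theorem and (7) give
$$\Pi(\partial\sigma)+(-1)^jD\Pi(\sigma)=\lim_{\rho\to\infty}\int_{\rho\sigma}\Theta_j=\begin{cases}(2\pi i)^g\mathbf u(\delta_1-\delta_\zeta)&j=0,\\0&j>0.\end{cases}$$
So $\Pi$ is a cocycle modulo $B_S$, compatibly in $N$, and it has the required residue. Proposition 3.2 identifies its class. ∎

### 4.3. Its value

Let $f_\tau(y)$ be the coefficient of $u^n$ in the $0$-form component of $q_1$ for the index $\tau$, restricted to $x=0$. The corresponding coefficient of $q_v$ is $v^{1-n}f_\tau(vy)$, whose Fourier transform is $v^{-n}\hat f_\tau(\alpha/v)$.

Evaluate $\Pi$ at $\xi$, take the coefficient of $\mathbf u^n$, and pair with $[X/\Gamma]$. Only $\Theta_g$ contributes. By Poisson summation the result is $\pm Z(0)$, where
$$Z(s)=\int_{Y/\Gamma}\vartheta(v)\prod_\tau v_\tau^{-s}\frac{dv_\tau}{v_\tau},$$
$$\vartheta(v)=\frac{d_F^{1/2}(\mathrm N\mathfrak a)^n}{(2\pi)^g}\sum_{0\ne\alpha\in\mathfrak a}\bigl(\xi(\alpha)-\xi'(\alpha)\bigr)\prod_\tau v_\tau^{-n}\hat f_\tau(\alpha^\tau/v_\tau).$$
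The function $\vartheta$ decreases rapidly as $\rho\to0$. It vanishes for large $\rho$ because $\xi\notin S$. Hence $Z$ is entire.

For $e\in\{1,-1\}$ put
$$M_\tau(e,s)=\int_0^\infty v^{-n-s}\hat f_\tau(e/v)\,\frac{dv}v,$$
which is holomorphic for $\operatorname{Re}s>-n$. For $\operatorname{Re}s>0$, absolute convergence allows us to unfold:
$$Z(s)=\frac{d_F^{1/2}(\mathrm N\mathfrak a)^n}{(2\pi)^g}\sum_{\alpha\in\Gamma\backslash(\mathfrak a\setminus0)}\frac{\xi(\alpha)-\xi'(\alpha)}{|\mathrm N\alpha|^{n+s}}\prod_\tau M_\tau(\operatorname{sgn}\alpha^\tau,s).\tag{8}$$

We claim that
$$M_\tau(e,0)=\hat c_n(e).\tag{9}$$
Let $h_v(y)$ be the coefficient of $u^n$ in the $0$-form component of $H_v$ on $x=0$. Writing $\chi_0=\chi|_{x=0}$, we have
$$h_v(y)=v^{1-n}h_1(vy)=\chi_0(vy)\bigl(c_n(y)+\kappa y^{n-1}\log v\bigr)$$
for some constant $\kappa$. The integrand of $M_\tau(e,0)$ is $-\partial_v\hat h_v(e)\,dv$. As $v\to\infty$, we have $\hat h_v(e)\to0$ by (7).

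As $v\to0$, the logarithmic term contributes $O(v^M)$ for every $M$, because $e\ne0$. The Fourier transform of the other term is the convolution of $\hat c_n$ with a Schwartz approximate identity. Since $\hat c_n$ is tempered and smooth near $e$, its value at $e$ tends to $\hat c_n(e)$. This proves (9).

In (8), the sum over $\alpha$ with prescribed signs is a combination of Lerch zeta functions of the nontrivial points $\langle a\rangle\xi$ and $\langle a\rangle\xi'$. These functions are entire. We may therefore put $s=0$, even when $n=1$. By (6) and (9),
$$Z(0)=\pm(-1)^{gn}2^gd_F^{1/2}\Bigl([\Delta_\xi:\Gamma]\,\mathcal L_J(\xi,n)-[\Delta_{\xi'}:\Gamma]\,\mathcal L_J(\xi',n)\Bigr).\tag{10}$$

### 4.4. The additive constant

Let $\varepsilon(\xi)$ be the difference between the two sides of Theorem C, divided by $[\Delta:\Delta_\xi]$. We use the sign produced by §4.3. Lemma 4.1, (4) and (10) show that $\varepsilon(\xi)=\varepsilon(\xi')$. So $\varepsilon$ is constant on the nontrivial torsion points of $T$.

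Evaluate (5) at $\xi$, using a subgroup $\Gamma$ that fixes all square roots of $\xi$. This shows that $\phi(\xi)=\mathrm{sp}_{J,n}(\xi)/[\Delta:\Delta_\xi]$ satisfies
$$2^{gn}\sum_{\eta^2=\xi}\phi(\eta)=2^g\phi(\xi).$$
The function $\mathcal L_J(\xi,n)/[\Delta:\Delta_\xi]$ satisfies the same relation. Indeed, $\sum_{\eta^2=\xi}\eta(\alpha)$ equals $2^g\xi(\alpha/2)$ for $\alpha\in2\mathfrak a$, and is zero otherwise.

Hence $2^{gn+g}\varepsilon=2^g\varepsilon$. Since $n\ge1$, we get $\varepsilon=0$. ∎

## 5. Proof of Corollary D

Fix $n$. The $\mathcal L_J$ are the isotypic components of $\mathcal L(\cdot,n)$ under $F^\times/F_+^\times$:
$$\mathcal L=\sum_J\mathcal L_J,\qquad\mathcal L_J(\langle a\rangle\xi,n)=\operatorname{sgn}_J(a)\operatorname{sgn}_I(a)^n\mathcal L_J(\xi,n).\tag{11}$$
Complex conjugation of the values has the same effect as $a=-1$. Therefore
$$\mathcal L^\infty=\sum_{|J|\equiv g\ (\mathrm{mod}\ 2)}\mathcal L_J.\tag{12}$$

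If $\beta\in\mathcal O_F$ and $\beta\equiv1\bmod\mathfrak f$, then $\langle\beta\rangle\eta^{(\beta)\mathfrak b}=\eta^{\mathfrak b}$. Such $\beta$ exist with arbitrary signs. Substituting $(\beta)\mathfrak b$ for $\mathfrak b$ and using (11), we find that $\mathcal L_J[\psi]=0$ unless $J=J(\psi,n)$. Part 1 now follows from (12) and Theorem C.

For primitive $\psi$, [B, Thm. 6.23] states that
$$L(\psi,n)=\frac{\gamma(\psi,\eta)}{\mathrm N\mathfrak f}\,\mathcal L(\cdot,n)[\psi].$$
Since $\mathcal L[\psi]=\mathcal L_{J(\psi,n)}[\psi]$, Theorem C gives part 2.

For part 3, we first show that no $\mathcal L_J(\cdot,n)$ vanishes identically. Choose $\beta\in F^\times$ with suitable signs and with valuation one at some prime. The quadratic character $\psi$ of $F(\sqrt\beta)$ then has $J(\psi,n)=J$ and nontrivial finite conductor. Since $L(\psi,n)\ne0$, we get $\mathcal L_J[\psi]\ne0$.

For $g\ge2$, the sum (12) therefore has at least two nonzero isotypic components. So $\mathcal L^\infty$ is not an eigenfunction for $F^\times/F_+^\times$.

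Now consider any theory that is functorial as in part 3. The map $\langle a\rangle$ is holomorphic, commutes with $\Delta$, and sends $\mathbf u$ to $\operatorname{sgn}_I(a)\mathbf u$. The polylogarithm is determined by its residue, so $\langle a\rangle^*$ multiplies it by $\operatorname{sgn}_I(a)$. Its $n$-th specialization is thus an eigenfunction with character $\operatorname{sgn}_I^{\,n+1}$. No multiple of it can equal $\mathcal L^\infty$. ∎

For a real quadratic field, (12) reads $\mathcal L^\infty=\mathcal L_I+\mathcal L_\emptyset$. The extra term in the conjectured formula consists of the critical values.

## 6. Proof of Theorem B

Here $J=I$, and $\mathcal O$ denotes the sheaf of holomorphic functions.

**The two classes.** Project $\mathcal D(K(U/\Delta))$ to its component at $(W_0F^0,\dots,W_0F^0)$. Restrict to $U$ and return to the holomorphic frame by multiplying by $e^{-x\cdot u}$. This is a chain map to the equivariant Dolbeault complex of $\mathcal F^\bullet$. The Hodge component $\mathrm{pol}^F$ is defined as the image of $\mathrm{pol}_I$.

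Define $\nu$ to be zero in degrees less than $g$, and set
$$\nu(fu^{\mathbf k}\omega_{\mathfrak a})=\prod_\tau(-\partial/\partial z_\tau)^{k_\tau}f .$$
It is $\Delta$-equivariant. It kills the image of each $\partial/\partial z_\tau+u_\tau$, so it is a chain map.

Filter $\mathcal F^\bullet$ by $|L|-|\mathbf k|$. The graded differential is $\sum u_\tau dz_\tau$, and its cohomology is $\mathcal O\omega_{\mathfrak a}$. Hence $\mathcal O\omega_{\mathfrak a}[-g]\to\mathcal F^\bullet$ is a quasi-isomorphism, and so is its left inverse $\nu$. Clearly $\nu(\mathcal S^F)=(-1)^g\partial\mathcal G$.

**Polar parts.** The torus $T$ is Stein, and $H^q_{\{1\}}(T,\mathcal O)=0$ for $q\ne g$. So there is an exact sequence
$$0\to H^{g-1}(\Delta,\mathcal O(T))\to H^{g-1}(U/\Delta,\mathcal O)\to H^g_{\{1\}}(T,\mathcal O).\tag{13}$$
Since $\Delta\cong\mathbb Z^{g-1}$, its first term is the space of coinvariants $\mathcal O(T)_\Delta$.

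Recall from [B, §5.1] that $\mathcal G$ is represented by an invariant Čech cocycle for the covering by the sets $U_\beta=\{t^\beta\ne1\}$, with $\beta\in\mathfrak a_+$ primitive. Up to orientation signs, its entries are the rational functions $\sum_{\alpha\in\breve\sigma\cap\mathfrak a}t^\alpha$. Here $\breve\sigma$ is the cone spanned by $\beta_1,\dots,\beta_g$, with some faces removed.

Take a totally positive basis $\beta_1,\dots,\beta_g$ of $\mathfrak a$ and put $t_j=t^{\beta_j}$. On the corresponding subcovering, $\mathcal G\omega_{\mathfrak a}$ is represented by a monomial in the $t_j$ times
$$(-1)^g\frac{dt_1\wedge\dots\wedge dt_g}{(t_1-1)\cdots(t_g-1)}.$$
Its image in $H^g_{\{1\}}(T,\Omega^g)$ is the class of $\pm(2\pi i)^g\delta_1$, by the Dolbeault comparison of the Cauchy and Bochner–Martinelli kernels [GH, Ch. 5, §1].

By definition, the image of $\mathrm{pol}^F$ in local cohomology is the class of $(2\pi i)^g\mathbf u\delta_1$, up to the sign convention. So for one choice of sign, depending only on $g$, the class
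$$w=\nu(\mathrm{pol}^F\mp\mathcal S^F)$$
lies in the subspace $\mathcal O(T)_\Delta$ of (13).

**Traces.** Let $\operatorname{Tr}f(t)=2^{-g}\sum_{s^2=t}f(s)$. On Laurent series it acts by $\sum c_\alpha t^\alpha\mapsto\sum c_{2\alpha}t^\alpha$. Directly from the definitions,
$$\nu\circ\operatorname{tr}=\operatorname{Tr}\circ\,\nu,\qquad\operatorname{Tr}\circ\,\partial=2^g\,\partial\circ\operatorname{Tr}.$$
Since $[2]^{-1}U_\beta\subset U_\beta$, the trace acts termwise on Čech cochains. It fixes $\mathcal G$, because $2\breve\sigma=\breve\sigma$. Together with (5), this gives $\operatorname{Tr}w=2^gw$. The next lemma shows that $w=0$, which proves Theorem B.

**Lemma 6.1.** *The number $2^g$ is not an eigenvalue of $\operatorname{Tr}$ on $\mathcal O(T)_\Delta$.*

*Proof.* Suppose the class of $f=\sum c_\alpha t^\alpha$ satisfies $\operatorname{Tr}f=2^gf$. Since $f$ is holomorphic on $T$, we have $\sum|c_\alpha|e^{R|\alpha|}<\infty$ for every $R$.

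The orbit sums $s(\alpha)=\sum_{\beta\in\Delta\alpha}c_\beta$ depend only on the class of $f$. They are bounded and satisfy $s(2\alpha)=2^gs(\alpha)$. Hence they all vanish.

For each $\alpha$, let $\alpha_0$ be a fixed shortest vector of its orbit. Then
$$f=\sum_{\alpha\ne0}c_\alpha(t^\alpha-t^{\alpha_0}).$$
Write $\alpha=\epsilon\alpha_0$. Since $|\mathrm N\alpha|\ge\mathrm N\mathfrak a$, all coordinates of $\alpha$ and $\alpha_0$ have absolute value between $\mathrm N\mathfrak a\,|\alpha|^{1-g}$ and $|\alpha|$. So the vector $\log\epsilon$ has length $O(\log(2+|\alpha|))$.

Fix generators $\epsilon_1,\dots,\epsilon_{g-1}$ of $\Delta$. Join $1$ to $\epsilon$ in the Cayley graph by a path of length $O(\log(2+|\alpha|))$ that stays within bounded distance of the straight segment in logarithmic coordinates. Each coordinate is monotone along that segment. Hence every $\epsilon'$ on the path satisfies $|\epsilon'\alpha_0|\le C|\alpha|$, with $C$ independent of $\alpha$.

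Telescoping along the path gives
$$t^\alpha-t^{\alpha_0}=\sum_j(\epsilon_j-1)f_{j,\alpha},$$
where $f_{j,\alpha}$ is a signed sum of $O(\log(2+|\alpha|))$ monomials $t^\beta$ with $|\beta|\le C|\alpha|$. The series $f_j=\sum_\alpha c_\alpha f_{j,\alpha}$ therefore converge locally uniformly on $T$. Thus $f=\sum_j(\epsilon_j-1)f_j$, and the class of $f$ is zero. ∎
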